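\documentclass[10pt]{amsart}
\usepackage{amssymb,a4wide}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Schr\"odinger operators for projectively equivalent metrics]{Commuting
Schr\"odinger operators for projectively equivalent metrics: Jordan blocks
and singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all potentials that can be added to the commuting operators of two
projectively equivalent metrics. The description holds near every point for
real-analytic metrics of any signature and for smooth Riemannian metrics. For
smooth indefinite metrics it holds away from two kinds of singular points, and
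it can fail at both. We also show that on a Jordan block the semiclassical
approximation to the joint eigenfunctions is exact.
\end{abstract}

\maketitle

\section{Introduction}

Two metrics $g$ and $\bar g$ of any signatures on a manifold $M^n$, $n\ge2$,
are \emph{projectively equivalent} when their geodesics agree as
unparameterized curves. To such a pair one attaches
\[
L^i_j=\Big|\frac{\det\bar g}{\det g}\Big|^{\frac1{n+1}}\bar g^{is}g_{sj},
\qquad \chi(t)=\det(t-L),\qquad K^{(t)}=\chi(t)\,(t-L)^{-1}.
\]
The tensors $K^{(t)}$ are Killing, and the corresponding quadratic integrals
$I_t$ are in involution \cite{MT1998,BM2003}. Matveev \cite{Mat} proved that
the operators $\widehat K^{(t)}=\nabla_iK^{(t)ij}\nabla_j$ commute as well. The
Riemannian case goes back to \cite{MT}, and Schumm \cite{Schumm} later gave
another proof and treated the K\"ahler analogue.

In \cite[\S4.1]{Mat} it is asked to construct, at least locally, {\it all
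families of functions $U^{(t)}$ for which the operators
$\widehat K^{(t)}+U^{(t)}$ still commute}. The answer is known in two
situations.
\begin{itemize}
\item $L$ is semi-simple and the point is generic; see \cite[\S4.1]{Mat} and
the references there. The K\"ahler version is in \cite{Schumm}, where the case
of Jordan blocks is left open.
\item $L$ is gl-regular, that is, it has one Jordan block for each eigenvalue.
Then, by Bolsinov, Konyaev and Matveev \cite{Nij4}, potentials correspond to
symmetries of $L$. These are described in \cite{Nij4} near almost every point
in the smooth category, and near every point in the analytic category. See
also \cite{KM}, and \cite{BMP} for $n=2$.
\end{itemize}
We allow all Jordan types, and also the \emph{singular} points, where the
Jordan type changes.

Fix $p\in M$ and an eigenvalue $c\in\mathbb C$ of $L(p)$ of algebraic
multiplicity $k$. Let $m_j(x)$ be the number of Jordan blocks of $L(x)$ with
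eigenvalue equal to the number $c$ and with size at least $j$. Let $r\ge0$ be
the largest integer such that the functions $m_1(x),\dots,m_r(x)$ are positive
and constant near $p$. Put
\[
m_j=m_j(p),\qquad m=m_{r+1},\qquad b=m_1+\dots+m_r .
\]
We call $p$ \emph{exceptional} if $g$ is indefinite and some real eigenvalue
$c$ of $L(p)$ has one of the following properties:
\begin{itemize}
\item[(E1)] $c$ is a limit of nonreal eigenvalues of $L(x)$ as $x\to p$;
\item[(E2)] $m\ge2$, and $m_{r+1}(x)\ge m-1$ for all $x$ near $p$.
\end{itemize}
Exceptional points are singular, so they form a nowhere dense set. (For (E2),
recall that near a nonsingular point an eigenvalue of geometric multiplicity at
least two is constant \cite{BM}.)

\begin{thm}\label{thm:main}
Let $g$ and $\bar g$ be projectively equivalent. Assume either that all objects
are real-analytic and $p$ is arbitrary, or that all objects are smooth and $p$
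is not exceptional. Then for every eigenvalue $c$ of $L(p)$ one can construct,
by solving ordinary differential equations, germs
$y^1(x,t),\dots,y^{m_1}(x,t)$ and $\omega(x,t)$ at $(p,c)$ with the following
property.

The operators $\widehat K^{(t)}+U^{(t)}$, $t\in\mathbb R$, commute near $p$ if
and only if, up to adding a function of $t$ alone, $U^{(t)}$ is a polynomial in
$t$ of degree less than $n$ such that, at each $(p,c)$,
\begin{equation}\label{eq:main}
U^{(t)}\equiv f(t)+(t-c)^{b-r}\varphi(y^1,t)
+\omega\sum_{j=1}^r(t-c)^{b-j}\,v_j(y^1,\dots,y^{m_j})\pmod{\chi}
\end{equation}
for some germs $f,\varphi,v_j$, where $\varphi=0$ unless $m=1$. These germs can
be prescribed arbitrarily for each $c$, and they determine the polynomial
uniquely.
\end{thm}

For nonreal $c$ the variable $t$ is complex, the germs $f,\varphi,v_j$ are
holomorphic, and the data for $\bar c$ are conjugate to those for $c$. The
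proof also removes the redundancy in \eqref{eq:main}. If $m\le1$, one may take
$f$ polynomial of degree less than $b-r$, and $\varphi$ polynomial in $t$ of
degree less than $k-b$. With this normalization an analytic potential
determines its data. The choice $U=0$ is the theorem of \cite{Mat}, which we
use in the proof.

\begin{ex}
Let $L$ be a constant matrix with one eigenvalue $c$ and Jordan blocks of sizes
$k_1\ge k_2\ge\dots$. Write $(L^*-c)dx^i_l=dx^i_{l-1}$ for $0\le l<k_i$, with
$x^i_{-1}=0$. Then $m=0$, $r=k_1$, $b=n$, and one can take $\omega=1$ and
$y^i=\sum_l(t-c)^lx^i_l$. The potentials are the Taylor polynomials in $t-c$,
of degree $n-1$, of $f(t)+\sum_j(t-c)^{n-j}v_j(y^1,\dots,y^{m_j})$.
\end{ex}

\begin{ex}
Let $g$ and $\bar g$ be proportional at $p$ but not near $p$. Then $r=0$ and
$m=n$. So, under the assumptions of the theorem, every potential is the
remainder modulo $\chi$ of a single function $f(t)$. At points where the
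eigenvalues $\ell_i$ of $L$ are distinct, the function added to the
Beltrami--Laplace operator is $\sum_if(\ell_i)/\prod_{j\ne i}(\ell_i-\ell_j)$.
\end{ex}

Our second result concerns the joint eigenfunctions. The eigenvalue is a
polynomial in $t$ and can be absorbed in $U^{(t)}$, so we consider
complex-valued solutions of
\begin{equation}\label{eq:eigen}
(\widehat K^{(t)}+U^{(t)})\psi=0\quad\text{for all }t .
\end{equation}
Near $p$ the pair $(g,L)$ splits into blocks with coordinates $z_c$, one for
each eigenvalue $c$ of $L(p)$; see \S\ref{sec:split}. Each block has its own
tensors $K_c^{(t)}$ and potential $U_c^{(t)}$.

\begin{thm}\label{thm:eigen}
Let $U^{(t)}$ be a polynomial of degree less than $n$ for which the operators
$\widehat K^{(t)}+U^{(t)}$ commute. Near any point $p$, the system
\eqref{eq:eigen} is equivalent to the collection of systems
$(\widehat K_c^{(t)}+U_c^{(t)})\psi=0$.

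Suppose moreover that near $p$ the tensor $L$ is gl-regular with exactly $d$
distinct eigenvalues, and that $U^{(c)}(p)\ne0$ for every multiple eigenvalue
$c$ of $L(p)$. Then the germs of solutions at $p$ form a space of dimension
$2^d$, spanned by products $\prod_c\psi_c(z_c)$. For a simple eigenvalue,
$\psi_c$ solves a linear ordinary differential equation of second order. For a
Jordan block of size $k\ge2$ with eigenvalue $\ell(z_c)$,
\[
\psi_c=u^{-k/4}e^{\pm iS},\qquad\text{where}\quad u=U^{(t)}\big|_{t=\ell}
\quad\text{and}\quad K_c^{(t)}(dS,dS)=U_c^{(t)} .
\]
\end{thm}

Thus on a Jordan block the first semiclassical approximation is exact, and the
eigenfunctions are found by a quadrature. Explicit eigenfunctions of a similar
shape were obtained for some superintegrable Benenti systems by Sergyeyev
\cite{Serg}.

The proof of Theorem \ref{thm:main} uses no normal form of $(g,L)$. (For normal
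forms at singular points in dimension two, see \cite{AB}.) We regard
$(t-L)g^{-1}$ as a family of possibly degenerate solutions of the metrizability
equation. Such a family can be restricted to a transversal of its image, and it
can be divided by $t-c$ when it vanishes identically for $t=c$. Every division
contributes one function $v_j$. When neither operation applies, either at most
one variable is left, or the potential is forced to be a function of $t$. This
rigidity, Lemma \ref{lem:rigid}, is the main step.

At exceptional points of smooth metrics we prove only that the Taylor series of
a potential has the form \eqref{eq:main}. The examples in \S\ref{sec:exc} show
that neither (E1) nor (E2) can be allowed in the smooth statement.

\section{Basic facts about compatible pairs and their potentials}

\subsection{The compatibility equation.}
Write $(X\otimes Y)Z=g(Y,Z)X$. The tensor $L$ is self-adjoint and satisfies
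\begin{equation}\label{eq:comp}
\nabla_ZL=\lambda\otimes Z+Z\otimes\lambda,\qquad \lambda=\tfrac12\nabla\tr L ,
\end{equation}
and therefore its Nijenhuis torsion vanishes \cite{Sinjukov,BM2003}. We call
any pair $(g,L)$ with these properties \emph{compatible}, and we do not need
$L$ to be invertible. For the resolvent $R_t=(t-L)^{-1}$, equation
\eqref{eq:comp} gives
\begin{equation}\label{eq:res}
\nabla_ZR_t=R_t\lambda\otimes R_tZ+R_tZ\otimes R_t\lambda,\qquad
\nabla\chi(t)=-2K^{(t)}\lambda .
\end{equation}

We also use Sinjukov's transformation: if $t\in\mathbb C$ is not an eigenvalue,
then the (complex-valued) metric $\tilde g=g(R_t\cdot,\cdot)$ is compatible
with $L$. Indeed, by \eqref{eq:res} its Levi-Civita connection is
$\nabla_ZX+\tilde g(Z,X)\lambda$, and substitution gives \eqref{eq:comp} for
$\tilde g$ with $\tilde\lambda=(t-L)\lambda$.

\subsection{The quantum and the classical conditions coincide.}
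Call a polynomial $U=U^{(t)}=Vt^{n-1}+\dots$ \emph{admissible} if
\begin{equation}\label{eq:adm}
(t-L^*)\,dU\equiv0\pmod\chi .
\end{equation}
Here and below $d$ does not act on $t$. The quotient in \eqref{eq:adm} must be
$dV$, so the condition is the same as $\nabla U^{(t)}=K^{(t)}\nabla V$. The
next computation is standard; compare \cite{Schumm}.

\begin{lem}\label{lem:adm}
On a connected manifold the following are equivalent: the operators
$\widehat K^{(t)}+U^{(t)}$ commute; the functions $I_t+U^{(t)}$ are in
involution; $U^{(t)}$ is the sum of an admissible polynomial and a function of
$t$.
\end{lem}

\begin{proof}
Put $W=K^{(t)}\nabla U^{(s)}-K^{(s)}\nabla U^{(t)}$. Since
$[\widehat K^{(t)},\widehat K^{(s)}]=0$ by \cite[Theorem 1]{Mat}, the
commutator of the operators is $2W+\Div W$. Since $\{I_t,I_s\}=0$, the Poisson
bracket is $2W^ip_i$. So each of the first two conditions means that $W=0$.
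This clearly holds for admissible $U$.

Conversely, let $W=0$. Choosing locally $s$ outside the spectrum, we get
$\nabla U^{(t)}=K^{(t)}Y$ with $Y$ independent of $t$. Hence
$U^{(t)}-U^{(t)}(p)$ is an admissible polynomial.
\end{proof}

\subsection{Splitting.}\label{sec:split}
Near $p$ write $\chi=\prod_c\chi_c$, where $\chi_c$ is monic and equals a power
of $t-c$ at $p$. Put $q_c=\chi/\chi_c$. By \cite[Theorems 3.1 and 3.3]{Nij}
there are groups of coordinates $z_c$ in which $L=\bigoplus_cL_c(z_c)$, with
$\det(t-L_c)=\chi_c$. For real $c$ these coordinates are real. For nonreal $c$
they are complex, $z_{\bar c}=\bar z_c$, and $L_c$ is holomorphic. In the
latter case ``depends only on $z_c$'' always includes holomorphy.

The first part of the following lemma is the splitting theorem of
\cite{BM2011}. We give a proof that also separates $c$ from $\bar c$.

\begin{lem}\label{lem:split}
One has $g=\sum_ch_c(q_c(L_c)\cdot,\cdot)$, where $(h_c,L_c)$ is a compatible
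pair depending only on $z_c$. A polynomial $U$ of degree less than $n$ is
admissible if and only if, for every $c$, its remainder $U_c$ modulo $\chi_c$
depends only on $z_c$ and is admissible for $(h_c,L_c)$.
\end{lem}

\begin{proof}
The blocks are $g$-orthogonal. Let $v,w$ be coordinate fields of the block $c$,
and $X$ a coordinate field of another block. The projector onto the block $c$
is $P=\frac1{2\pi i}\oint R_t\,dt$, with the contour around $c$. From $PX=0$
and \eqref{eq:res} we obtain
\[
g(\nabla_vX,w)=-g((\nabla_vP)X,w)
=\frac1{4\pi i}\oint g(R_tv,w)\frac{Xq_c(t)}{q_c(t)}\,dt .
\]
So $Xg(v,w)=g\big((Xq_c)(L_c)\,q_c(L_c)^{-1}v,w\big)$, which says that
$Xh_c=0$.

The components of \eqref{eq:comp} along the block $c$ involve only $L_c$, the
corresponding block of $g$, and derivatives in $z_c$. These derivatives kill
the coefficients of $q_c$. We may therefore freeze the coefficients at $p$ (for
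nonreal $c$, compare Taylor series in $z_c$). Applying Sinjukov's
transformation once for each root of the frozen polynomial, we see that
$(h_c,L_c)$ is compatible.

By \eqref{eq:res}, $(t-L^*)d\chi_c$ is divisible by $\chi_c$. Hence
\eqref{eq:adm} is equivalent to $(t-L^*)dU_c\equiv0\pmod{\chi_c}$ for all $c$.
For $c'\ne c$ the matrix $t-L_{c'}$ is invertible modulo $\chi_c$, so the
components along the block $c'$ say that $\partial U_c/\partial z_{c'}=0$. The
remaining components say that $U_c$ is admissible.
\end{proof}

\section{Proof of Theorem \ref{thm:main}.}

\subsection{From polynomials to germs.}
By Lemmas \ref{lem:adm}, \ref{lem:split} and the Chinese remainder theorem, it
suffices to treat one block. We drop the index $c$, write $g$ for $h_c$, and
shift $t$ and $L$ so that $c=0$. Now the dimension is $k$ and $L(p)$ is
nilpotent. The category is smooth, real-analytic or holomorphic; we call the
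last two \emph{analytic}. If the original metric is definite, so is the metric
of the block.

Let $\mathcal O$ be the ring of germs of functions of $(x,t)$ at $(p,0)$. By
the Weierstrass or the Malgrange division theorem \cite{Malgrange}, every germ
is congruent modulo $\chi$ to a polynomial in $t$ of degree less than $k$. This
polynomial is unique. In the analytic case uniqueness is part of the division
theorem. In the smooth case (E1) is excluded, so for $x$ near $p$ all $k$ roots
of $\chi$ are real and small. A polynomial lying in $\chi\mathcal O$ vanishes
at these roots with their multiplicities, so it is zero if its degree is less
than $k$.

Put $\sigma_0=(t-L)g^{-1}$. By \eqref{eq:res}, $\sigma_0\,d\chi$ is divisible
by $\chi$. Thus the admissible polynomials are exactly the remainders of the
germs $F\in\mathcal O$ such that
\begin{equation}\label{eq:germ}
\sigma_0\,dF\equiv0\pmod\chi .
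\end{equation}

\subsection{Families of solutions of the metrizability equation.}
By a \emph{family} we mean a germ at $(y,t)=(0,0)$ of a symmetric tensor
$\sigma^{ij}(y,t)$ with two properties. First, $\det\sigma(0,t)$ has finite
order at $t=0$. Second,
\begin{equation}\label{eq:metr}
\nabla_l\sigma^{ij}=\mu^i\delta^j_l+\mu^j\delta^i_l
\end{equation}
for some torsion-free connection $\nabla$ and vector field $\mu$, both of which
may depend on $t$. This is the metrizability equation of \cite{EM}. By
\eqref{eq:comp}, $\sigma_0$ is a family. The first property implies that
$\det\sigma\ne0$ on a dense set. Since $\mu$ is a constant multiple of
$\nabla_j\sigma^{ij}$, if a family $\sigma$ vanishes identically for $t=0$,
then $\sigma/t$ is again a family.

Put $X^i=\sigma^{ij}\partial_j$. Equation \eqref{eq:metr} gives
\begin{align}
[X^i,X^j]&=\mu^jX^i-\mu^iX^j+\gamma^{ij}_lX^l,
&\gamma^{ij}_l&=\sigma^{js}\Gamma^i_{sl}-\sigma^{is}\Gamma^j_{sl},
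\label{eq:bracket}\\
X^i(\det\sigma)&=\nu^i\det\sigma,
&\nu^i&=2\mu^i-2\sigma^{ij}\Gamma^s_{sj}.\label{eq:det}
\end{align}
The next lemma is the usual splitting argument for singular foliations (see
e.g.\ \cite{AS}). The additional point is that \eqref{eq:metr} survives on the
transversal.

\begin{lem}\label{lem:reduce}
Let $\sigma$ be a family in $N$ variables with $\sigma(0,0)\ne0$. After a
$t$-dependent change of coordinates fixing the origin, its matrix is
$\diag(\sigma',1)\,B$, where $B$ is invertible and $\sigma'$ is a family in
$y^1,\dots,y^{N-1}$.
\end{lem}

\begin{proof}
After a linear change, $\sigma^{NN}(0,0)\ne0$. Replace $y^1,\dots,y^{N-1}$ by
the first integrals of $X^N$ that agree with them on $\{y^N=0\}$. Then
$\sigma=\diag(\tilde\sigma,\sigma^{NN})$ and $\partial_N=X^N/\sigma^{NN}$.

For $i<N$ the field $[\partial_N,X^i]$ is a combination of the $X^j$ by
\eqref{eq:bracket}, and it has no $\partial_N$-component. So
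$\partial_N\tilde\sigma=\tilde\sigma C$ for some matrix $C$. Let $\sigma'$ be
the restriction of $\tilde\sigma$ to $\{y^N=0\}$. Then
$\tilde\sigma=\sigma'B'$, where $\partial_NB'=B'C$ and $B'=\Id$ on $\{y^N=0\}$.

Finally, since $\sigma^{iN}=0$ for $i<N$, the equations \eqref{eq:metr} with
$i,j,l<N$ are the equations \eqref{eq:metr} for $\sigma'$, with the Christoffel
symbols $\Gamma^i_{jl}$, $i,j,l<N$.
\end{proof}

\begin{lem}\label{lem:normal}
Put $m_0=k$. In suitable $t$-dependent coordinates $y^1,\dots,y^k$ centered at
$p$,
\begin{equation}\label{eq:normal}
\sigma_0=\diag\big(t^r\sigma,\ t^r\Id_{m_r-m_{r+1}},\ \dots,\
t\Id_{m_1-m_2},\ \Id_{m_0-m_1}\big)\,B ,
\end{equation}
where $B$ is invertible and $\sigma$ is a family in $y^1,\dots,y^m$. If $m>0$,
then $\sigma(0,0)=0$ and $\sigma(\cdot,0)\not\equiv0$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:reduce} as long as possible. This leaves a family in
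$n_1\ge0$ variables that vanishes at the origin. If $n_1>0$ and the family
vanishes identically for $t=0$, divide it by $t$ and start again. This leaves
$n_2$ variables, and so on. The order of the determinant along $\{y=0\}$ is
preserved by Lemma \ref{lem:reduce} and drops at each division. So the process
stops after some number $r'$ of divisions. We get the assertion with $r',n_j$
in place of $r,m_j$.

For fixed $x$, the nonzero exponents in the Smith normal form of $t-L(x)$ over
formal power series in $t$ are the sizes of the Jordan blocks with eigenvalue
$0$. Hence $m_j(x)=n_j$ for $j\le r'$, and
\begin{equation}\label{eq:corank}
m_{r'+1}(x)=\operatorname{corank}\sigma(y(x,0),0).
\end{equation}
The last function is identically zero or nonconstant near $p$. So $r'=r$ and
$n_j=m_j$.
\end{proof}

These $y^i$, together with $\omega=\det\sigma$, are the germs of Theorem
\ref{thm:main}; we put $\omega=1$ if $m=0$. By \eqref{eq:normal}, $\chi$ equals
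$t^b\omega$ up to an invertible factor.

\subsection{If two or more variables are left, the potential is a function
of $t$.}
Put $D=t^{b-r}\omega$.

\begin{lem}\label{lem:rigid}
Let $m\ge2$ and let $\Phi(y^1,\dots,y^m,t)$ satisfy
$\sigma\,d\Phi\equiv0\pmod D$. Under the assumptions of Theorem
\ref{thm:main}, $\Phi\equiv f(t)\pmod D$ for some germ $f$. For Taylor series
this holds at exceptional points too.
\end{lem}

\begin{proof}
Write $X^i\Phi=Dw^i$. By \eqref{eq:det}, $X^iD=\nu^iD$.

\smallskip
\emph{Step 1: the shape of $\sigma$ for $t=0$.} We recall the prolongation of
\eqref{eq:metr} from \cite{Sinjukov,EM}. With $\rho=\frac1m\nabla_j\mu^j$, the
contracted Ricci identity for $\sigma$ reads
\begin{equation}\label{eq:prol}
m\nabla_l\mu^i=m\rho\,\delta^i_l+R^i{}_{slj}\sigma^{sj}+R^j{}_{slj}\sigma^{is}.
\end{equation}
The contracted Ricci identity for $\mu$ then expresses $(m-1)\,d\rho$ linearly
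through $\sigma$ and $\mu$. So $(\sigma,\mu,\rho)$ satisfies a closed linear
system of first order. As $\sigma(\cdot,0)\not\equiv0$, this triple is nonzero
at the origin. Thus either $\mu(0,0)\ne0$, or $\mu(0,0)=0$ and
$\rho_0:=\rho(0,0)\ne0$. In the second case, for $t=0$,
\begin{equation}\label{eq:vertex}
\mu^i=\rho_0y^i+O(|y|^2),\qquad \nu^i=2\rho_0y^i+O(|y|^2),\qquad
\sigma^{ij}=\rho_0y^iy^j+O(|y|^3).
\end{equation}

Still in the second case and for $t=0$, take a geodesic from the origin and a
parallel frame along it whose first vector $e$ is the velocity. For $i,j>1$ we
have $\dot\sigma^{ij}=0$ and $\dot\sigma^{i1}=\mu^i$. By \eqref{eq:prol},
$\dot\mu^i$ is linear in the components of $\sigma$ other than $\sigma^{11}$,
because $R^i{}_{111}=0$. All these unknowns vanish at the origin, so they
vanish identically. Hence $\sigma(\cdot,0)$ is proportional to $e\otimes e$. By
\eqref{eq:corank}, $m_{r+1}(x)\ge m-1$ near $p$. So in the smooth category the
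second case occurs only if $g$ is definite or $p$ is exceptional.

In both cases $\nu(\cdot,0)$ vanishes at the origin to lower order than
$\sigma(\cdot,0)$. By \eqref{eq:det}, $\omega$ is therefore not a power of $t$
times an invertible germ. In the analytic category it follows that the complex
zero set of $\omega$ contains a holomorphic curve through the origin of the
form
\begin{equation}\label{eq:curve}
\varepsilon\mapsto(y(\varepsilon),\,t=\varepsilon^a),\qquad a\ge1 .
\end{equation}
(Restrict the Weierstrass polynomial of $\omega$ to a generic line in the
$y$-space and take a nonzero Puiseux root.)

\smallskip
\emph{Step 2: the case $\mu(0,0)\ne0$.} After a linear change,
$\mu(0,0)=\partial_1$. By \eqref{eq:metr}, the field $X^1$ has linear part
$\diag(2,1,\dots,1)$ at the origin, and $\nu^1(0,0)=2$. After a $t$-dependent
translation, $X^1(0,t)=0$. On a small ball, for small $t$, the flow $\phi_s$ of
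$-X^1$ is defined for all $s\ge0$ and tends to $0$. Integrating
$X^1\Phi=Dw^1$ and $X^1D=\nu^1D$ along this flow gives
\[
\Phi(y,t)-\Phi(0,t)=D(y,t)\int_0^\infty(w^1\circ\phi_s)\,
\exp\Big(-\int_0^s\nu^1\circ\phi_{s'}\,ds'\Big)\,ds .
\]
Each partial derivative of $\phi_s$ in $(y,t)$ is bounded uniformly in $s$.
Indeed, it solves a variational equation whose linear part is uniformly
contracting and whose free term is bounded by induction on the order. We may
assume that $\nu^1\ge1$. Then each derivative of the integrand is bounded by a
polynomial in $s$ times $e^{-s}$, so the integral is smooth. In the analytic
category we work in a complex ball where $\operatorname{Re}\nu^1\ge1$; the
integral converges uniformly and is holomorphic. So $f(t)=\Phi(0,t)$ is as
required.

\smallskip
\emph{Step 3: the case $\mu(0,0)=0$, for formal and analytic germs.} Rescale
$\sigma$ so that $\rho_0=1$, and pass to Taylor series. Applying
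\eqref{eq:bracket} to $\Phi$ and cancelling $D$, we get
\begin{equation}\label{eq:cocycle}
(X^i+\nu^i+\mu^i)w^j-(X^j+\nu^j+\mu^j)w^i=\gamma^{ij}_lw^l .
\end{equation}
Suppose $w\ne0$. Let $t^q$ be the lowest power of $t$ in $w$, and let $W(y)$,
of degree $l$, be the lowest homogeneous part of its coefficient. For $t=0$ we
have \eqref{eq:vertex} and $\gamma=O(|y|^2)$. So the lowest term of
\eqref{eq:cocycle} is
\[
(l+3)(y^iW^j-y^jW^i)=0 .
\]
Since $m\ge2$, it follows that $W^i=y^iH$ with $H$ a homogeneous polynomial of
degree $l-1$. Now $X^i(Dt^qH)=Dt^q(X^i+\nu^i)H$, and for $t=0$ the lowest term
of $(X^i+\nu^i)H$ is $(l+1)y^iH$. Hence subtracting $Dt^qH/(l+1)$ from $\Phi$
removes $W$.

Repeating this for increasing $l$, and then for increasing $q$, we obtain a
formal series $G$ with $\sigma\,d(\Phi-DG)=0$. Since $\det\sigma$ is a nonzero
series, $\Phi=f(t)+DG$ formally.

In the analytic category, substitute the curve \eqref{eq:curve}. This gives
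$f(\varepsilon^a)=\Phi(y(\varepsilon),\varepsilon^a)$, so $f$ converges. Then
$G$ converges, by the uniqueness of formal Weierstrass division by $D$.

\smallskip
\emph{Step 4: the case $\mu(0,0)=0$, for smooth definite $g$.} We may assume
that $g$ is positive definite. Here $L(p)=0$, so $m_2=0$. Hence $r=0$, $m=k$
and $\sigma=\sigma_0$, and we may replace $\Phi$ by an admissible polynomial
$U=Vt^{k-1}+V_1t^{k-2}+\dots$. Use normal coordinates at $p$. By Step 1,
$L=\ell\,e\otimes e$, where $e$ is the unit radial field and
$\ell=\tr L=-\rho_0|x|^2+O(|x|^3)$. Therefore
\[
\chi=t^{k-1}(t-\ell),\qquad K^{(t)}=t^{k-2}(t-\ell+L).
\]
The equation $\nabla U=K^{(t)}\nabla V$ shows that the coefficients after $V_1$
are constant, and that $\nabla V_1=(L-\ell)\nabla V$ is orthogonal to $e$. So
$V_1$ is constant along the rays from $p$, and hence constant. Then $\nabla V$
is parallel to $e$. Since $k\ge2$, the function $V$ is radial, and by Whitney's
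theorem on even functions \cite{Whitney} it is a smooth function of $|x|^2$.

The same applies to the admissible polynomial $t^k-\chi=\ell\,t^{k-1}$. So
$\ell$ is a smooth function of $|x|^2$, with derivative $-\rho_0\ne0$ at zero.
Thus $V=f_1(\ell)$ with $f_1$ smooth, and
$Vt^{k-1}\equiv f_1(t)\,t^{k-1}\pmod\chi$.
\end{proof}

\subsection{End of the proof.}
By \eqref{eq:normal}, condition \eqref{eq:germ} is equivalent to
\begin{equation}\label{eq:system}
\frac{\partial F}{\partial y^i}\equiv0\pmod{t^{b-j}\omega}\quad
(m_{j+1}<i\le m_j,\ 0\le j\le r),\qquad X^iF\equiv0\pmod D\quad(i\le m).
\end{equation}
Each term of \eqref{eq:main} satisfies \eqref{eq:system}. For the terms with
$v_j$ this follows from \eqref{eq:det}, since $\omega$ depends only on
$y^1,\dots,y^m,t$. For the term with $\varphi$ we have $m=1$ and
$X^1=\omega\partial_1$.

Conversely, let $F$ satisfy \eqref{eq:system}. Let $F_j$ be obtained from $F$
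by setting $y^i=0$ for $i>m_j$, and put $\Phi=F_{r+1}$. Integrating the first
group of conditions, we see that $F_j-F_{j+1}$ is divisible by
$t^{b-j}\omega$. Hence
\[
F=\Phi+\omega\sum_{j=0}^rt^{b-j}G_j(y^1,\dots,y^{m_j},t),\qquad
\sigma\,d\Phi\equiv0\pmod D .
\]
Multiples of $D$ in $\Phi$ can be moved into $G_r$. There are three cases.
\begin{itemize}
\item If $m=0$, then $\Phi$ is a function of $t$, and modulo $D$ it is a
polynomial of degree less than $b-r$.
\item If $m=1$, then $\partial_1\Phi$ is divisible by $t^{b-r}$. So
$\Phi=f(t)+t^{b-r}\varphi(y^1,t)$ with $\deg f<b-r$. Dividing $\varphi$ by
$\omega$, we make it polynomial in $t$ of degree less than $k-b$.
\item If $m\ge2$, then $\Phi\equiv f(t)\pmod D$ by Lemma \ref{lem:rigid}.
\end{itemize}
Now, for $j=r,\dots,1$ in turn, write $G_j=v_j(y^1,\dots,y^{m_j})+tG_j'$ and
move $G_j'$ into $G_{j-1}$. The term with $G_0$ is a multiple of $\chi$. This
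gives \eqref{eq:main}, and Theorem \ref{thm:main} is proved. An admissible
polynomial satisfies \eqref{eq:germ} at exceptional points as well, so the
same argument gives \eqref{eq:main} there for Taylor series.

It remains to check that normalized analytic data are unique. Suppose the
right-hand side of \eqref{eq:main} is divisible by $\chi$. Then
$f+t^{b-r}\varphi$ is divisible by $D$. For $m\le1$ the bounds on the degrees
give $f=\varphi=0$. For $m\ge2$ the curve \eqref{eq:curve} gives $f=0$. Then
$\sum_jt^{r-j}v_j(y)$ is divisible by $t^r$, so all $v_j$ vanish.

\section{Proof of Theorem \ref{thm:eigen}.}

\subsection{The blocks separate.}
Let $K_c^{(t)}$, $\widehat K_c^{(t)}$ and $\lambda_c$ be built from
$(h_c,L_c)$. We claim that
\begin{equation}\label{eq:sep}
\widehat K^{(t)}\psi\equiv\widehat K^{(t)}_c\psi\pmod{\chi_c}.
\end{equation}
By Lemma \ref{lem:split}, as contravariant tensors
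$K^{(t)}=\sum_cq_c(t)\,q_c(L_c)^{-1}K_c^{(t)}$. Since
$\det\chi_c(L_{c'})=\pm\det\chi_{c'}(L_c)$, the volume density of $g$ is
$\det q_c(L_c)$ times that of $h_c$, times a factor independent of $z_c$.

The summands of $K^{(t)}$ with $c'\ne c$ contain the factor $\chi_c$, which
does not depend on $z_{c'}$. They contribute nothing modulo $\chi_c$. The
summand with index $c$ equals $K_c^{(t)}+\chi_cQ$, where
\[
Q=\frac{q_c(t)-q_c(L_c)}{t-L_c}\,q_c(L_c)^{-1}.
\]
Put $Q_0=q_c'(L_c)\,q_c(L_c)^{-1}$. With gradients taken for $h_c$, we have
$\nabla\log\det q_c(L_c)=2Q_0\lambda_c$ and
$\nabla\chi_c=-2K_c^{(t)}\lambda_c$. Therefore
\[
\widehat K^{(t)}\psi\equiv\widehat K_c^{(t)}\psi
+2\,d\psi\big((Q_0-Q)K_c^{(t)}\lambda_c\big)\pmod{\chi_c}.
\]
As $Q_0-Q$ is divisible by $t-L_c$, the last term is divisible by $\chi_c$.
This proves \eqref{eq:sep}. The left-hand side of \eqref{eq:eigen} has degree
less than $n$ in $t$, so the first assertion of the theorem follows.

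\subsection{A Jordan block has at most two independent solutions.}
Consider one Jordan block of size $k\ge2$ and drop the index $c$. We use the
normal form of \cite[\S1.3]{BM}, which holds for real and for complex blocks.
There are coordinates $x_1,\dots,x_k$ with $\ell=\ell(x_k)$ in which the frame
\[
e_i=\partial_i\ \ (i<k),\qquad
e_k=\frac1\alpha\Big(\partial_k-\ell'\sum_{i=2}^{k-1}(i-1)x_{i-1}\partial_i\Big),
\qquad \alpha=1+(k-1)\ell'x_{k-1},
\]
satisfies $(L-\ell)e_i=e_{i-1}$, with $e_0=0$, and
$h(e_i,e_j)=\delta_{i+j,k+1}$. The last equality holds up to a constant factor,
which we absorb in $U$. The volume form is $\alpha\,dx$.

With $\tau=t-\ell$ we have
$K^{(t)}=\sum_{i+l\le k+1}\tau^{i+l-2}e_i\otimes e_l$. Hence
\begin{equation}\label{eq:jordan}
\widehat K^{(t)}=\sum_{j=1}^{k-1}\tau^{j-1}\sum_{i+l=j+1}\partial_i\partial_l
+\tau^{k-1}\Big(\frac2\alpha\,\partial_1\partial_k+P\Big),
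\end{equation}
where $P$ differentiates only in $x_1,\dots,x_{k-1}$ and has no term of order
zero. The two first-order terms at $\tau^{k-2}$ cancel, because
$\Div e_{k-1}=(k-1)\,e_k(\ell)$.

Let $\psi$ solve the system of this block. Call an expression \emph{reduced} if
it is a combination of $\psi$ and $\partial_1\psi$ with coefficients
independent of $\psi$. The equation at $\tau^0$ is $\partial_1^2\psi=-u\psi$,
so $\partial_1$ preserves reduced expressions. Suppose that
$\partial_1,\dots,\partial_{j-1}$ do. The equation at $\tau^{j-1}$ shows that
$\partial_1\partial_j\psi$ is reduced. Applying $\partial_1$, we see that
$\partial_j(u\psi)$ is reduced. Since $u\ne0$, so is $\partial_j\psi$. By
induction, $(\psi,\partial_1\psi)$ satisfies a closed linear system of first
order.

\subsection{The semiclassical solutions are exact.}
For a $1$-form $\xi$ put $\xi_i=\xi(e_i)$. The equation
$K^{(t)}(\xi,\xi)=U^{(t)}$ reads
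$(\sum_i\xi_i\tau^{i-1})^2\equiv U^{(t)}\pmod{\tau^k}$. It has exactly two
solutions $\pm\xi$, and $\xi_1^2=u$. (If the block is real and $u<0$, apply the
next paragraph to $-U$ and the real form $i\xi$.)

The $k$ coefficients of $I_t-U^{(t)}$ are in involution by Lemma
\ref{lem:adm}. This also holds for complex blocks, since $\{I_t,I_s\}=0$ is a
pointwise algebraic consequence of \eqref{eq:comp}. These functions vanish on
the graph of $\xi$, where their Hamiltonian fields project to the coefficients
of $2K^{(t)}\xi$. In the frame $e_i$, the coefficients of $K^{(t)}\xi$ at the
powers of $\tau$ form a triangular matrix with $\xi_1$ on the diagonal. Passing
to powers of $t$ does not change the determinant. So the graph is a regular
level set, hence Lagrangian, and $\xi=dS$. Moreover, the coefficients of
$K^{(t)}\xi$ form a commuting frame of volume $\xi_1^k$. The fields of a
commuting frame preserve the dual volume form. With $A=u^{-k/4}$ this means
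\[
\Div\big(A^2K^{(t)}\xi\big)=0 .
\]

So far this is the usual construction of the Van Vleck amplitude. Now put
$t=\ell$ in \eqref{eq:adm}. It shows that $du$ is proportional to $dx_k$. So
$A$ depends only on $x_k$, and $\widehat K^{(t)}A=0$ by \eqref{eq:jordan}. For
$\psi_\pm=Ae^{\pm iS}$ we obtain
\[
e^{\mp iS}(\widehat K^{(t)}+U^{(t)})\psi_\pm=\widehat K^{(t)}A
\pm\frac iA\Div\big(A^2K^{(t)}\xi\big)
+\big(U^{(t)}-K^{(t)}(\xi,\xi)\big)A=0 .
\]
The Wronskian of $\psi_+,\psi_-$ with respect to $x_1$ is $-2iA^2\xi_1\ne0$.

\subsection{End of the proof.}
For a simple eigenvalue the system of the block is one ordinary differential
equation of second order; let $\psi_\pm$ be a basis of its solutions. For every
block, the products in the theorem solve its system, and they are linearly
independent.

Conversely, let $\psi$ solve \eqref{eq:eigen} and fix $c$. The closed system
for $(\psi,\partial_1\psi)$ gives $\psi=C_+\psi_++C_-\psi_-$ with
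$\partial C_\pm/\partial z_c=0$. The functions $C_\pm$ are obtained from $\psi$
by differential operators involving only $z_c$. These commute with the
operators of the other blocks, so $C_\pm$ solve the systems of the other
blocks. Treating the blocks one after another, we write $\psi$ as a combination
of the $2^d$ products with constant coefficients. Theorem \ref{thm:eigen} is
proved.

\section{Exceptional points and open problems}\label{sec:exc}

\subsection{Under (E1) the data need not be free.}
The pair
\[
g=2\,dx_1dx_2,\qquad L=\begin{pmatrix}x_2&2x_1\\1&x_2\end{pmatrix}
\]
is compatible, and $\chi=(t-x_2)^2-2x_1$. Let $U$ be smooth and admissible near
the origin. For $x_1<0$ the eigenvalue $\zeta=x_2+i\sqrt{-2x_1}$ is a complex
coordinate with values in the upper half-plane. By Lemma \ref{lem:split},
$U^{(\zeta)}$ is holomorphic in $\zeta$. It is continuous up to the real axis
and real there. By the reflection principle, $U^{(x_2)}(0,x_2)$ is
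real-analytic. So if $f$ is smooth and not analytic, no potential is congruent
to $f(t)$ modulo $\chi$.

\subsection{Under (E2) there can be more potentials.}
On Minkowski space take $L=x\otimes x$ and $\ell=g(x,x)$, so that
$\chi=t^{n-1}(t-\ell)$. At the origin $r=0$ and $m=n$. Let $V=e^{-1/\ell^2}$
inside the future cone and $V=0$ elsewhere. Then $L^*dV=\ell\,dV$, so
$U=Vt^{n-1}$ is smooth and admissible. If $U\equiv f(t)\pmod\chi$, then
$\ell^{n-1}V=f(\ell)$. This is impossible, because $V$ is not invariant under
$x\mapsto-x$.

In both examples, adding a constant to $L$ makes it invertible and gives a
pair of projectively equivalent metrics.

\subsection{Open problems.}
The examples suggest that at exceptional points a smooth potential differs from
\eqref{eq:main} only by holomorphy constraints and by flat terms coming from
disconnected level sets of eigenvalues. {\it Can this be made into an exact
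description?} We also do not know {\it the dimension of the space of solutions
of \eqref{eq:eigen} near a singular point}, or {\it the analogue of Theorem
\ref{thm:main} for c-projectively equivalent metrics}.

\end{document}
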